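# Local Privacy Forces Locality: Exact Round Complexity and the Limits of Interaction in Edge-Private Graph Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what interaction achieves under local edge differential privacy (LEDP) for all parameters of bounded-degree graphs that are additive over components. In $r$ rounds, such a parameter can be estimated with error $O(\sqrt n)$ if it is a sum of functions of radius-$r$ neighborhoods. Otherwise it requires error $\Omega(n)$. This gives the exact round complexity of counting every connected pattern, and an infinite round hierarchy. Constant-round protocols approximate exactly the additive parameters that constant-query algorithms approximate.

Even unlimited interaction sees only to distance $\Theta(\log n/\log\log n)$. Consequently, no protocol beats factor 2 for the value of Max-Cut or vertex cover. The optimal $r$-round error for counting the connected components of an arbitrary graph is $\Theta(n/\min\{r,\log n/\log\log n\})$.

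## 1. Introduction

Each vertex of a graph on $[n]$ is a party that knows its own adjacency list. In each round the server posts a message, and then all parties post messages simultaneously. A party's message may depend on its list, its private coins and everything posted earlier. The protocol is **$\varepsilon$-LEDP** if the whole transcript is $\varepsilon$-differentially private with respect to changing one edge [1, 2]. Message length and computation are unrestricted, so without privacy one round would reveal the graph.

### Previous results

Eden, Liu, Raskhodnikova and Smith [2] proved that triangle counting needs error $\Omega(n^2)$ in one round (for small $\varepsilon$) and $\Omega(n^{3/2})$ in any number of rounds. Chen and Peng [1] achieved $O(n^{3/2})$ in two rounds, separating one round from two.

For a connected $k$-vertex pattern $H$ and maximum degree $d$, Chen and Peng achieved error $\widetilde O(\sqrt n\,d^{k-2})$ in $|E(H)|+2$ rounds, with fewer rounds for special patterns. They proved this error optimal up to logarithms. Earlier algorithms handled stars and triangles [3] and trees [4].

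The round-dependent lower bounds in this literature concern one round [2, 3, 5]. The interactive lower bounds of [1, 2] reduce from summing bits and give $\Omega(\sqrt n)$ at bounded degree. To my knowledge, no graph parameter was known to require three rounds, and no interactive lower bound above order $\sqrt n$ was known for the parameters in Theorem 3 below.

For independent tabular records, local privacy is characterized by statistical queries [6], and round hierarchies are known [7]. We give counterparts of both results for graphs, where the parties' inputs overlap.

### New results

Fix any $\varepsilon>0$ and $d\ge2$, and let $\mathcal G_d$ be the class of graphs of maximum degree at most $d$.

- The **$r$-view** $\mathcal B_r(G,v)$ is the graph, rooted at $v$, formed by the edges with an endpoint within distance $r-1$ of $v$.
- The **$r$-profile** of $G$ counts its vertices by the isomorphism type of their $r$-view.
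- A parameter is **$r$-local** if on $\mathcal G_d$ it equals $\sum_v g(\mathcal B_r(G,v))$ for some function $g$ of isomorphism types.
- For connected $H$ with at least one edge, $\rho(H)$ is the least $r$ such that some $r$-view of $H$ is all of $H$.
- An isomorphism-invariant parameter is **additive** if $f(G\sqcup G')=f(G)+f(G')$.

Counts of connected patterns, the number of components, matching number, vertex cover number and Max-Cut are all additive. Let $\mathrm{err}_r(f,n)$ be the infimum of the additive errors that an $r$-round $\varepsilon$-LEDP protocol can guarantee, with probability $2/3$, on every $n$-vertex graph in $\mathcal G_d$.

**Theorem 1 (exact round complexity).** *Fix $r\ge1$ and an additive $f$ that is not a multiple of $|V|$ on $\mathcal G_d$. Then $\mathrm{err}_r(f,n)=\Theta(\sqrt n)$ if $f$ is $r$-local, and $\mathrm{err}_r(f,n)=\Omega(n)$ otherwise. In particular, counting a connected pattern $H\in\mathcal G_d$ has optimal error $\Theta(\sqrt n)$ if $r\ge\rho(H)$, and $\Theta(n)$ if $r<\rho(H)$.*

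Thus $k$-cycles need exactly $\lceil k/2\rceil$ rounds, trees need their radius, and cliques on at least three vertices need two. With fewer rounds, answering zero is optimal up to a constant.

Let $\mathrm{dist}_r(f)=\inf_{f'}\sup_{G\in\mathcal G_d}|f(G)-f'(G)|/|V(G)|$, where $f'$ ranges over $r$-local parameters.

**Theorem 2 (constant rounds equal constant queries).** *For additive $f$ and fixed $r$,*
$$\tfrac12\,\mathrm{dist}_{3r}(f)\le\liminf_n\frac{\mathrm{err}_r(f,n)}n\le\limsup_n\frac{\mathrm{err}_r(f,n)}n\le\mathrm{dist}_r(f).$$
*Hence the following are equivalent on large graphs in $\mathcal G_d$:*

1. *For every $\eta>0$, a constant-round $\varepsilon$-LEDP protocol estimates $f$ within $\eta n$.*
2. *For every $\eta>0$, one can estimate $f$ within $\eta n$, without privacy, from constant-radius views of constantly many random vertices.*

In Theorems 3 and 4(b), $r$ may depend arbitrarily on $n$. Put
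$$\lambda=\lceil\ln n/\ln\ln n\rceil,\qquad r_*=\min\{r,\lambda\}.$$

**Theorem 3 (any number of rounds).**

*(a) On arbitrary $n$-vertex graphs, the optimal $r$-round error for the number of connected components is $\Theta(n/r_*)$. The lower bound holds already on $\mathcal G_2$, and also for maximum matching size.*

*(b) Let $f$ be the Max-Cut value or the minimum vertex cover size. For every $\eta\in(0,1)$ there are $d$ and $c>0$ such that, for large $n$, no $\varepsilon$-LEDP protocol outputs a value in $[f,(2-\eta)f+cn]$ with probability $2/3$ on all of $\mathcal G_d$.*

All four parameters have sensitivity one, so a trusted curator achieves error $O(1)$. The factor 2 in (b) is tight: estimate the number of edges, or twice the matching number using Theorem 2 and the constant-query algorithm of [8].

All our lower bounds follow from one theorem. Let $P[K]$ be the law of the transcript when $K$ is placed on uniformly random distinct parties and all other parties are isolated.

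**Theorem 4 (locality).** *Let $K_+,K_-\in\mathcal G_d$ have $k$ vertices each. For an $r$-round $\varepsilon$-LEDP protocol, let $\Delta=d_{\rm TV}(P[K_+],P[K_-])$.*

*(a) For fixed $k$ and $r$, $\Delta=O(n^{-1/2})$. If the $r$-profiles agree, $\Delta=O(n^{-1})$. If the $3r$-profiles agree, $\Delta=O(n^{-3/2})$.*

*(b) For every $a$ there is an integer $C_a=C_a(d,\varepsilon)$ such that $\Delta\le n^{-a}$ whenever $n\ge C_a$, $k\le n^{1/8}$ and the $C_ar_*$-profiles agree.*

The lower bounds in Theorems 1–3 extend to $(\varepsilon,\delta)$-LEDP with $\delta\le n^{-C}$ (Section 7). Our algorithms are purely private on all graphs. We do not optimize their dependence on $d$, and for large $d$ the algorithm of [1] is more accurate.

Below, $C$ and $c$ denote positive constants that depend only on $d$ and $\varepsilon$ and may change between occurrences.

## 2. Views and profiles

For an edge set $S$ and a vertex set $U$, let $\gamma_r(S,U)$ be the least size of a vertex set $Z$ such that every edge of $S$ has an endpoint within $S$-distance $r-1$ of $U\cup Z$. Write $\gamma_r(S)=\gamma_r(S,\varnothing)$.

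**Lemma 5.**

*(a) If $H$ has no isolated vertices and $\gamma_r(H)\le j$, where $j\ge1$, then the $(2j-1)r$-profile of a graph determines its number of copies of $H$.*

*(b) Every $r$-local parameter is a finite linear combination of $|V|$ and homomorphism counts $\hom(F,\cdot)$ with $F$ connected and $\rho(F)\le r$.*

*(c) The number of copies of a connected $H\in\mathcal G_d$ is $r$-local if and only if $\rho(H)\le r$.*

*Proof.* We use two standard facts [9]. The number of copies of $H$ is a linear combination of homomorphism counts of quotients of $H$, and these counts multiply over components.

(a) Every component $F$ of a quotient is covered by at most $j$ views of radius $r$. These views have a connected intersection graph, and intersecting views have roots within distance $2r$. So $\rho(F)\le(2j-1)r$. Classifying homomorphisms by the image of a central vertex shows that $\hom(F,\cdot)$ is $\rho(F)$-local.

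(b) Let $f=\sum_vg(\mathcal B_r(\cdot,v))$. For nonempty $S\subseteq E(G)$ put
$$\widehat f(S)=\sum_v\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}g(\mathcal B_r(S',v)).$$
If an edge of $S$ lies outside $\mathcal B_r(S,v)$, toggling it in $S'$ cancels the inner sum. So $\widehat f(S)$ depends only on the isomorphism type of $S$, and it vanishes unless $S$ is connected with $\rho(S)\le r$. Möbius inversion gives $f(G)=g(\bullet)|V|+\sum_{S\neq\varnothing}\widehat f(S)$, where $\bullet$ is the one-vertex view. Now pass to quotients, which does not increase $\rho$.

(c) Sufficiency follows from the proof of (a). For necessity, the count of $H$ has $\widehat f(H)=1$. ∎

**Lemma 6.** *For additive $f$, $\mathrm{dist}_r(f)$ equals the supremum of $|f(K_+)-f(K_-)|/(2|V(K_+)|)$ over pairs in $\mathcal G_d$ with equal $r$-profiles. When finite, the infimum defining $\mathrm{dist}_r(f)$ is attained.*

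*Proof.* Call the supremum $\beta$. Clearly $\mathrm{dist}_r(f)\ge\beta$. On a finite family $(G_i)$, linear programming duality shows that the best normalized approximation error is
$$\max\Big\{\sum_i x_if(G_i):\ \sum_i x_i\,\mathrm{profile}_r(G_i)=0,\ \sum_i|x_i|\,|V(G_i)|\le1\Big\}.$$
The maximum is attained at a rational point. Clear denominators and form the disjoint unions given by the positive and by the negative coefficients. They have equal profiles, so the maximum is at most $\beta$. The $r$-local parameters form a finite-dimensional space, so compactness gives one approximation that works for all graphs. ∎

## 3. Algorithms

We may assume $\varepsilon\le1$ here. To **release** a number $x\in[-b,b]$ with budget $\eta\le1$, post one of the two values $\pm b\coth(\eta/2)$, chosen to have mean $x$. This is $\eta$-private under any change of $x$, and the result has magnitude at most $3b/\eta$.

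### 3.1 Local parameters

**Proposition 7.** *For fixed connected $F$, $\hom(F,\cdot)$ has a $\rho(F)$-round $\varepsilon$-LEDP estimator that is unbiased on $\mathcal G_d$, with standard deviation $\sqrt n\,(d/\varepsilon)^{O_F(1)}$.*

*Proof.* We combine tree aggregation [4] with the random signs of [1]. Let $r=\rho(F)$, and take a breadth-first tree from a vertex $o$ whose $r$-view is $F$. Every non-tree edge $e=xy$ has an endpoint $x$ of depth at most $r-1$. Replace $e$ by an edge from $x$ to a new leaf $y_e$. The result is a tree of depth at most $r$.

Draw public independent uniform signs $\xi_e(i)$ for $i\in[n]$. Start with weights $w_x(i)=1$. For each replaced edge $e$, multiply both $w_y(i)$ and $w_{y_e}(i)$ by $\xi_e(i)$.

For a leaf $x$, put $M_x(i)=w_x(i)$. For an internal node $x$ of depth $r-t$, party $i$ obtains $M_x(i)$ in round $t$ by releasing
$$w_x(i)\prod_{y\text{ child of }x}\ \sum_{j\in N(i)}M_y(j)$$
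with budget $\varepsilon/(2|E(F)|)$. A party of degree above $d$ releases zero instead. By induction, all values have public bounds $(d/\varepsilon)^{O_F(1)}$. Privacy follows by composition.

Output $\sum_iM_o(i)$. Distinct child subtrees use independent coins, so given the signs, the output has mean equal to the weighted homomorphism count of the tree. Averaging over the signs retains exactly the maps that send each $y_e$ to the image of $y$. The mean is therefore $\hom(F,G)$.

Finally, $M_o(i)$ depends only on the signs and coins of vertices within distance $r$ of $i$. It is uncorrelated with all but $(d+1)^{2r}$ summands, which gives the variance bound. ∎

### 3.2 Connected components

**Proposition 8.** *For every integer $\ell\ge2$, the number of components of an arbitrary graph can be estimated in $4\ell$ rounds with error $O(n/\ell)+(\ell/\varepsilon)^{O(\ell)}\sqrt n$.*

*Proof.* Call $i$ *light* if its degree $d_i$ is less than $\ell$, and *heavy* otherwise. Put $\tilde d_i=\min\{d_i,\ell\}$. Define a symmetric matrix $\mathcal L$ on the light vertices by
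$$x^{\mathsf T}\mathcal Lx=\sum_{ij\in E}\frac{(x_i-x_j)^2}{2(\tilde d_i+\tilde d_j)},$$
where $x$ is extended by zero to heavy vertices. Then $0\preceq\mathcal L\preceq I$. The dimension of its kernel is the number of components with no heavy vertex. There are at most $n/\ell$ other components.

*Small eigenvalues.* We claim that for $z\ge\ell^{-2}$, at most $224n\ell z$ eigenvalues lie in $(0,z]$. The argument is in the style of [10].

Let $x$ be a unit vector in the corresponding spectral subspace, with $x_v=y>0$. The component of $v$ contains a nonpositive coordinate, either at a heavy vertex or by orthogonality to the kernel. Take a shortest path $v=v_0,\dots,v_t$ to the set where $x\le y/2$.

The ball of radius $t-1$ about $v$ has at most $4/y^2$ vertices. It contains all neighbors of $v_0,\dots,v_{t-2}$, and each vertex is adjacent to at most three path vertices. Hence $\sum_s\tilde d_{v_s}\le12/y^2+2\ell$. Cauchy–Schwarz along the path gives
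$$y^2/4\le4z\,(12/y^2+2\ell).$$
If $y^2\ge1/\ell$, this yields $y^2\le224\ell z$. Otherwise $y^2<1/\ell\le\ell z$. So every diagonal entry of the spectral projection is at most $224\ell z$, which proves the claim.

Define $p$ by $p(\sin^2\theta)=\big(\sin(\ell\theta)/(\ell\sin\theta)\big)^4$. This is a polynomial of degree $2\ell-2$ with coefficients of size $2^{O(\ell)}$. It satisfies $p(0)=1$ and $0\le p(z)\le\min\{1,(\ell^2z)^{-2}\}$ on $(0,1]$. Summing the claim over dyadic ranges shows that $\operatorname{tr}p(\mathcal L)$ is within $O(n/\ell)$ of the number of components.

*Private multiplication.* Given a public vector $x$ with a public bound on its entries, we estimate $\mathcal Lx$ in two rounds. First, each party $j$ releases, for every $i\in[n]$ and $1\le b<\ell$, the number
$$u_j(i,b)=\mathbf 1[j\text{ light},\ i\in N(j)]\left(\frac{x_i-x_j}{2(b+d_j)}-\frac{x_i}{2(b+\ell)}\right).$$
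Call the result $\hat u_j(i,b)$. Second, each heavy party releases zero, and each light party $i$ releases
$$\sum_{j\in N(i)}\left(\frac{x_i}{2(d_i+\ell)}+\hat u_j(i,d_i)\right).$$
The resulting vector has mean $\mathcal Lx$, where $\mathcal L$ is padded with zero rows and columns.

Start with a public vector $x^0$ of random signs and iterate to get $x^1,\dots,x^{2\ell-2}$. Then $\langle x^0,x^t\rangle$ is unbiased for $\operatorname{tr}\mathcal L^t$ when $t\ge1$, as in Hutchinson's estimator [11]. For $t=0$, each party releases whether it is light.

Between any two lists of a party, at most $6\ell^3$ of its released numbers differ in the whole protocol. So budget $\varepsilon/(12\ell^3)$ per release suffices, and all entries are bounded by $(\ell/\varepsilon)^{O(\ell)}$.

Assign the coins used for $\hat u_j(i,b)$ to vertex $i$. Then $x_i^t$ depends only on the randomness assigned to $i$ and to vertices reachable from $i$ by a light path of length at most $t$. Each trace estimate therefore has variance $n(\ell/\varepsilon)^{O(\ell)}$. Combine the estimates using the coefficients of $p$ and apply Chebyshev's inequality. ∎

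## 4. Theorems 1–3 from Theorem 4

Write $tK$ for $t$ disjoint copies of $K$, and suppose $tk\le n/2$. Change $tK_+$ into $tK_-$ one copy at a time. At each step, condition on the placement of the other $t-1$ copies, and let the server simulate their parties. What remains is an $r$-round $\varepsilon$-LEDP protocol on at least $n/2$ parties, with one randomly placed copy. By convexity and the triangle inequality,
$$d_{\rm TV}(P[tK_+],P[tK_-])\le t\Delta,$$
where $\Delta$ is the bound from Theorem 4 for that number of parties. So for additive $f$,
$$t\Delta<1/3\quad\Longrightarrow\quad\mathrm{err}_r(f,n)\ge\tfrac t2\,|f(K_+)-f(K_-)|.\tag{1}$$

**Proof of Theorem 1.** The upper bound follows from Lemma 5(b) and Proposition 7, with the finitely many estimators run in parallel on a split budget. For the $\Omega(\sqrt n)$ bound, take $K_-$ edgeless with $f(K_+)\ne f(K_-)$, and let $t$ be a small multiple of $\sqrt n$.

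If $f$ is not $r$-local, Lemma 6 gives a pair with equal $r$-profiles and different values. Then $t$ can be a small multiple of $n$. The statement about patterns follows from Lemma 5(c). ∎

**Proof of Theorem 2.** For the upper bound, estimate the best $r$-local approximation. For the lower bound, apply (1) with $t=\lfloor n/2k\rfloor$ to each pair with equal $3r$-profiles, and use Lemma 6.

Thus statement 1 is equivalent to $\mathrm{dist}_r(f)\to0$. This condition implies statement 2 by sampling. Conversely, samples of $r$-views have the same law on graphs with equal $r$-profiles. So statement 2 implies $\mathrm{dist}_r(f)\to0$ by Lemma 6. ∎

**Proof of Theorem 3.** (a) Apply Proposition 8 with $\ell=\lfloor cr_*\rfloor$. If this is below 2, the trivial error $n$ suffices.

For the lower bound, let $b=2C_2r_*+1$, with $C_2$ from Theorem 4(b). Compare two $b$-cycles with one $2b$-cycle. Their $C_2r_*$-profiles agree, while their component counts and matching numbers each differ by one. Apply (1) with $t=\lfloor n/4b\rfloor$.

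(b) We use the graphs of [12]. For a prime $p\equiv1\pmod4$ and a large prime $q\equiv1\pmod{4p}$, there is a $(p+1)$-regular graph $X$ on $q(q^2-1)/2$ vertices with girth at least $2\log_pq$ and least eigenvalue at least $-2\sqrt p$. By the standard eigenvalue bounds, every cut contains at most a $\frac12+\frac{\sqrt p}{p+1}$ fraction of the edges. Likewise, every independent set contains at most a $\frac{2\sqrt p}{p+1}$ fraction of the vertices.

Fix $p$ large in terms of $\eta$. By the prime number theorem in progressions, choose $q\in[n^{1/40},2n^{1/40}]$. Let $K_+=2X$ and let $K_-$ be the bipartite double cover of $X$. Both are regular with girth $\Omega(\log n)$, so their $C_2r_*$-profiles agree.

In $K_-$, a cut contains all the edges and a vertex cover contains half the vertices. So each parameter differs between the two graphs by a factor tending to 2 as $p\to\infty$. With $t=\lfloor n/2k\rfloor$ copies, the parameters are $\Omega(n)$ and the transcripts are at distance $o(1)$. ∎

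## 5. Proof of Theorem 4(a)

We expand the likelihood of the transcript over subgraphs of the planted graph and trace each term backward in time. Dependence can pass from a vertex to its neighbors, one step per round. Involving any other vertex costs a factor of about $n^{-1/2}$, because its label is averaged over $n$ parties.

### 5.1 Likelihood ratios

We take messages from countable sets; in general, replace probabilities by densities. Given the transcript, the parties' private coins are independent. So we may assume that each message has a law depending only on the party's list and the earlier posts. Number the messages $s=1,\dots,s_{\max}=r(n+1)$, round by round, in a fixed order of speakers with the server first.

From now on, graphs are identified with their edge sets and have maximum degree at most $d$. We write $|S|$ for the number of edges, $V(S)$ for the set of endpoints, $S[U]$ for the edges inside $U$, and $N_S[U]$ for $U$ together with its neighbors.

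Let $P_G$ be the law of the transcript $T$ on input $G$. Put $Q=P_\varnothing$ and
$$W_s(G)=P_G(T_{\le s})/Q(T_{\le s}).$$
This is a product of one factor per party. Each factor depends on $G$ only through that party's list, and equals 1 for the empty list. Together with privacy, this gives three properties.

- **(W1)** $W_s(G)$ is a $Q$-martingale with $W_0=1$. It changes only when a party in $V(G)$ speaks.
- **(W2)** $e^{-\varepsilon}\le W_s(G+e)/W_s(G)\le e^\varepsilon$.
- **(W3)** $W_s(G+e)/W_s(G)=W_s(G_e+e)/W_s(G_e)$, where $G_e$ consists of the edges of $G$ touching $e$. Also, $W_s$ is multiplicative over vertex-disjoint unions.

Fix a set of $k\le n^{1/8}$ abstract vertices, and label them by a uniform injection $\sigma$ into $[n]$. Draw $T\sim Q$ **independently** of $\sigma$. For a graph $S$ on the abstract vertices, $W_s(S)$ means $W_s(\sigma S)$.

Let $\mathsf E_U$ denote conditional expectation given $T$ and the labels of $U$. Stopping times depend on $T$ only. A random variable is *known at $\tau$* if it is a function of $\sigma$ and $T_{\le\tau}$. The norm $\|\cdot\|_2$ is over both $T$ and $\sigma$.

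For a function $R$ of edge sets and disjoint $B,Y$, define
$$\nabla_YR(B)=\sum_{Y'\subseteq Y}(-1)^{|Y\setminus Y'|}R(B\cup Y'),\qquad\widehat R(Y)=\nabla_YR(\varnothing).$$
For $S$ disjoint from $B$, Möbius inversion gives
$$R(B\cup S)=\sum_{Y\subseteq S}\nabla_YR(B).\tag{2}$$

The next lemma chains estimates over many time intervals without losing a constant in each.

**Lemma 9.** *Let $\tau_0\le\dots\le\tau_M$ be stopping times and $R_t=W_{\tau_t}/W_{\tau_{t-1}}$. Let $U=U_M\subseteq\dots\subseteq U_0$ and $B_t=S[U_t]$. Let $\Gamma_t$ be a function of $T_{\le\tau_t}$ and the labels of $U_{t-1}$, and put $\Pi=\prod_{t=1}^MR_t(B_t)\Gamma_t$.*

*Then $|\Pi|\le e^{2\varepsilon|S|}\prod_t|\Gamma_t|$. Suppose moreover that $\|\mathsf E_{U_t}[\phi\Gamma_t]\|_2\le\beta_t\|\phi\|_2$ for all $\phi$ known at $\tau_{t-1}$. Then for all $\psi$ known at $\tau_0$,*
$$\|\mathsf E_U[\psi\Pi]\|_2\le e^{2\varepsilon|S|}\,\|\psi\|_2\prod_t\beta_t.$$

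*Proof.* Put $g_t=W_{\tau_{t-1}}(B_{t-1})/W_{\tau_{t-1}}(B_t)$. Then
$$\prod_tR_t(B_t)=\frac{W_{\tau_M}(B_M)}{W_{\tau_0}(B_0)}\prod_tg_t.$$
By (W2), $g_t\le e^{\varepsilon|B_{t-1}\setminus B_t|}$ and the first fraction is at most $e^{\varepsilon(|B_M|+|B_0|)}$. This proves the first claim.

For the second, set $\psi_0=\mathsf E_{U_0}[\psi]/W_{\tau_0}(B_0)$ and $\psi_t=\mathsf E_{U_t}[\psi_{t-1}g_t\Gamma_t]$. The tower property gives $\mathsf E_U[\psi\Pi]=W_{\tau_M}(B_M)\psi_M$. Each $\psi_{t-1}g_t$ is known at $\tau_{t-1}$, so the hypothesis applies at every step. ∎

### 5.2 One step per round

**Lemma 10.** *Suppose $r\le n^{1/8}$. Let $s_0\le s_1$ be deterministic times, let $R=W_{s_1}/W_{s_0}$, and let $\psi$ be known at $s_0$. Then*
$$\|\mathsf E_U[\psi\widehat R(S)]\|_2\le C^{|S|}\big(r\sqrt{k/n}\big)^{\gamma_r(S,U)}\|\psi\|_2.$$

*Proof.* Let $\tau_t$ be the end of round $t$, clipped to $[s_0,s_1]$. Fix $S'\subseteq S$. Let $1+h_t(x,S')$ be the likelihood ratio of the round-$t$ message of party $\sigma(x)$, for its list in $S'$ against the empty list. Set $h_t(x,S')=0$ if that message falls outside $(s_0,s_1]$.

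By (W2) applied to stars, $1+h_t\in[e^{-2d\varepsilon},e^{2d\varepsilon}]$. Given $\sigma$, $T_{\le\tau_{t-1}}$ and the server's round-$t$ message, the variables $h_t$ of distinct parties are independent with mean zero.

Expand $R(S')=\prod_t\prod_x(1+h_t(x,S'))$ backward, starting with $U_r=U$. In round $t$, keep the factors for $x\in U_t$. Expand the other factors over subsets $Z_t\subseteq V(S)\setminus U_t$, and put $U_{t-1}=N_S[U_t\cup Z_t]$. The sequence $(Z_t)$ contributes
$$\Pi=\prod_t\Big[\prod_{x\in U_t}(1+h_t(x,S'))\prod_{x\in Z_t}h_t(x,S')\Big].$$

The family of sequences does not depend on $S'$. The term $\Pi$ depends only on the edges of $S'$ with an endpoint within $S$-distance $r-1$ of $U\cup\bigcup_tZ_t$. Hence it cancels in the alternating sum over $S'$ unless $z:=\sum_t|Z_t|\ge\gamma_r(S,U)$. The sets $Z_t$ are disjoint, so at most $4^{|S|}r^z$ sequences have a given $z$.

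Write the $t$-th bracket as $R_t(B_t)\Gamma_t$ with $B_t=S'[U_t]$. Then
$$\Gamma_t=\prod_{x\in U_t}\frac{1+h_t(x,S')}{1+h_t(x,B_t)}\prod_{x\in Z_t}h_t(x,S').$$
The first product is at most $C^{|B_{t-1}\setminus B_t|}$, because its factors equal 1 except at endpoints of $B_{t-1}\setminus B_t$.

Let $\phi$ be known at $\tau_{t-1}$. Condition on $T_{\le\tau_{t-1}}$, the server's round-$t$ message, the labels of $U_t$ and the round-$t$ messages of those parties. Then $\phi$ and the first product become deterministic functions of $\sigma$.

For two independent completions $\sigma,\sigma'$ of the labeling, the second products are orthogonal unless $\sigma(Z_t)=\sigma'(Z_t)$. Given $\sigma$, this event has probability $\binom{n-|U_t|}{|Z_t|}^{-1}\le(2k/n)^{|Z_t|}$. Expanding the square and using $2|\phi(\sigma)\phi(\sigma')|\le\phi(\sigma)^2+\phi(\sigma')^2$ gives
$$\|\mathsf E_{U_t}[\phi\Gamma_t]\|_2\le C^{|B_{t-1}\setminus B_t|}\big(C\sqrt{k/n}\big)^{|Z_t|}\|\phi\|_2.$$
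Apply Lemma 9, and sum over $S'$ and the surviving sequences. ∎

**Proof of Theorem 4(a).** Let $R=W_{s_{\max}}$. By (2), the density of $P[K]$ with respect to $Q$ is $\sum_{S\subseteq K}\mathsf E_\varnothing\widehat R(S)$. Each summand depends only on the isomorphism type of $S$, and has norm $O(n^{-\gamma_r(S)/2})$ by Lemma 10.

Subtract the densities for $K_+$ and $K_-$. The empty term cancels. By Lemma 5(a), all terms with $\gamma_r(S)\le j$ cancel if the $(2j-1)r$-profiles agree. Take $j=1$ and $j=2$. ∎

## 6. Proof of Theorem 4(b)

With unlimited rounds, we measure time by how much the transcript has revealed. Privacy bounds the total time, so it can be divided into $M$ short intervals. Crossing much more than $M$ edges then requires many crossings within single intervals, at a total cost of $M^{-cM}$. This is analogous to a Lieb–Robinson bound [13], and explains the radius $\lambda$.

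The expansion over subgraphs converges only over a short time. We therefore use it on constantly many epochs, and connect the epochs by interpolation. Throughout, $n$ is large, and $dX_s=X_s-X_{s-1}$ denotes an increment.

### 6.1 Detached components

**Lemma 11.** *Let $\tau\le\tau'$ be stopping times and $R=W_{\tau'}/W_\tau$. Let $B,Y$ be disjoint with $V(B)\subseteq U$, and suppose $j$ components of $Y$ avoid $U$. For $\psi$ known at $\tau$,*
$$\big\|\mathsf E_U[\psi\,\nabla_YR(B)/R(B)]\big\|_2\le C^{|Y|}(k/\sqrt n)^j\|\psi\|_2.$$

*Proof.* Let $Y_1,\dots,Y_j$ be those components and $Y_0$ the rest of $Y$. By (W3),
$$\frac{\nabla_YR(B)}{R(B)}=\frac{\nabla_{Y_0}R(B)}{R(B)}\prod_{l=1}^j\widehat R(Y_l).$$
The first factor has magnitude at most $C^{|Y_0|}$ and uses only the labels of $U\cup V(Y_0)$. By conditioning on those labels first, we reduce to $Y_0=\varnothing$.

Let $\Theta^l_s$ be $\widehat R(Y_l)$ with $\tau'$ replaced by $s$ clipped to $[\tau,\tau']$. For fixed $\sigma$, this is a martingale that is zero up to time $\tau$ and is bounded by $C^{|Y_l|}$. We prove by induction on $j$, for all $U$, that
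$$\Big\|\max_s\Big|\mathsf E_U\Big[\psi\prod_l\Theta^l_s\Big]\Big|\Big\|_2\le j!\,\|\psi\|_2\prod_l\frac{C^{|Y_l|}}{\sqrt n}.$$
The case $j=0$ is Jensen's inequality. At most one $\Theta^l$ changes at each step, so
$$\mathsf E_U\Big[\psi\prod_l\Theta^l_s\Big]=\sum_l\sum_{u\le s}\mathsf E_U[\phi^l_{u-1}\,d\Theta^l_u],\qquad\phi^l_u=\mathbf 1_{u\ge\tau}\,\mathsf E_{U\cup V(Y_l)}\Big[\psi\prod_{l'\ne l}\Theta^{l'}_u\Big].$$

For each $l$, the inner sum is a martingale. Given the labels of $U$, the speaker at step $u$ lies in $\sigma V(Y_l)$ with probability at most $4|Y_l|/n$. By Cauchy–Schwarz, the second moment of this martingale is at most
$$\frac{4|Y_l|}n\,\mathbb E\sum_u(\phi^l_{u-1})^2(d\Theta^l_u)^2\le\frac{C^{|Y_l|}}n\,\mathbb E\max_u(\phi^l_u)^2.$$
For the last inequality, replace $(\phi^l)^2$ by its running maximum and sum by parts. Then use that, at every time, the conditional expectation of the sum of all later $(d\Theta^l)^2$ is at most $\sup|\Theta^l|^2$.

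Doob's inequality and the induction hypothesis for $\phi^l$ complete the induction. Finally, $j!\le k^j$. ∎

### 6.2 An information clock

Let $X_s=(W_s(\pi F))_{\pi,F}$. Here $\pi$ ranges over injections $[2d]\to[n]$, and $F$ ranges over graphs on $[2d]$. Use the inner product that averages over $\pi$ and sums over $F$, with norm $|\cdot|$.

The coordinates of this martingale are bounded by $C$, and each step changes at most a $2d/n$ fraction of them. So for all $s,s'$,
$$|dX_s|\le C/\sqrt n,\qquad|\langle X_{s'},dX_s\rangle|\le C|dX_s|/\sqrt n.\tag{3}$$

**Lemma 12.** *There is a stopping time $\zeta$ with $Q(\zeta<s_{\max})\le n2^{-c\sqrt n}$ and the following property. For every $M\le n$ there are stopping times $0=\tau_0\le\dots\le\tau_M=\zeta$ such that $|X_s-X_{s'}|\le C/\sqrt M$ whenever $s,s'\in[\tau_{t-1},\tau_t]$.*

We call these intervals, and their subintervals, **$M$-short**.

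*Proof.* Let $b$ be a constant bounding $|X_s|^2$. Given $M$, let $\tau_t$ be the first $s>\tau_{t-1}$ with $|X_s-X_{\tau_{t-1}}|^2\ge(b+3)/M$, or $s_{\max}$ if there is none. Put
$$I_s=\sum_{u\le s}\langle X_{u^-},dX_u\rangle,$$
where $u^-$ is the last $\tau_t$ strictly before $u$.

By (3), this martingale has steps of size at most $C/n$, and its remaining conditional variance is always at most $C/n$. By Doob's inequality, after any stopping time it moves further than a suitable $C/\sqrt n$ with conditional probability at most $1/2$. Iterating gives $Q(\max_s|I_s|>1)\le2^{-c\sqrt n}$.

Let $\zeta$ be the first time that $|I_s|>1$ for some $M\le n$, or $s_{\max}$ if there is none. If $\tau_M<\zeta$, then
$$b+3\le\sum_{t\le M}|X_{\tau_t}-X_{\tau_{t-1}}|^2=|X_{\tau_M}|^2-|X_0|^2-2I_{\tau_M}\le b+2,$$
a contradiction. Replace each $\tau_t$ by $\min\{\tau_t,\zeta\}$. The overshoot in each interval is bounded by (3). ∎

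**Lemma 13.** *Let $R_t=W_{\tau_t}/W_{\tau_{t-1}}$ be ratios over $M$-short intervals. Let $B_t\subseteq S$, and let $Y_t\subseteq S\setminus B_t$ be pairwise disjoint with $y$ edges in total. For every transcript,*
$$\Big(\mathbb E_\sigma\prod_t\big(\nabla_{Y_t}R_t(B_t)/R_t(B_t)\big)^2\Big)^{1/2}\le(CM^{-c})^y.$$

*Proof.* Assume $y\ge1$. Greedily choose $Y^*\subseteq\bigcup_tY_t$ with at least $cy$ edges, at pairwise $S$-distance at least 3. For $e\in Y^*\cap Y_t$, put
$$\omega_e=\sum_{F\subseteq S_e\cup\{e\}}|W_{\tau_t}(F)-W_{\tau_{t-1}}(F)|.$$
These graphs have at most $2d$ vertices, so $\mathbb E_\sigma\omega_e^2\le C/M$.

Write $\nabla_{Y_t}R_t(B_t)$ as a signed sum of terms $\nabla_{Y^*\cap Y_t}R_t(B)$, over $B_t\subseteq B\subseteq B_t\cup(Y_t\setminus Y^*)$. By (W3), each term equals
$$R_t(B)\prod_{e\in Y^*\cap Y_t}\Big(\frac{R_t(B_e+e)}{R_t(B_e)}-1\Big).$$
By (W2), its magnitude is at most $R_t(B_t)\,C^{|Y_t|}\prod_{e\in Y^*\cap Y_t}\omega_e$.

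The $\omega_e$ depend on the labels of disjoint vertex sets. The joint law of these labels is that of independent injections conditioned on having no collision, an event of probability at least $1/2$. Hence $\mathbb E_\sigma\prod_e\omega_e^2\le2(C/M)^{|Y^*|}$, and the lemma follows. ∎

### 6.3 The horizon

We will also use the weaker norm
$$\|\psi\|_*=\big(\mathbb E_T(\mathbb E_\sigma|\psi|)^2\big)^{1/2}\le\|\psi\|_2.$$
Cauchy–Schwarz in $\sigma$ gives
$$\|\mathsf E_U[\psi\Pi]\|_*\le\|\psi\|_2\,\sup_T(\mathbb E_\sigma\Pi^2)^{1/2}.\tag{4}$$
Given stopping times $\tau\le\tau'\le\zeta$ and $R=W_{\tau'}/W_\tau$, let $w_U(S)$ be the least number such that
$$\|\mathsf E_U[\psi\widehat R(S)]\|_*\le w_U(S)\|\psi\|_2\quad\text{for all $\psi$ known at $\tau$.}$$

**Lemma 14.** *Let $a\ge24$ be an integer and let $n$ be large in terms of $a$. If $\gamma_{3ar_*}(S,U)>a$, then $w_U(S)\le C^{|S|}n^{-ca}$. The constants $C,c$ do not depend on $a$.*

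*Proof.* **Case $r\le\lambda$.** Here $\gamma_r(S,U)>a$. Split according to the at most $n^3$ values $(s_0,s_1)$ of $(\tau,\tau')$. Pull $\mathbf 1_{\tau'=s_1}$ outside $\mathsf E_U$ and apply Lemma 10 to $\psi\mathbf 1_{\tau=s_0}$. This gives $w_U(S)\le C^{|S|}n^{3-a/4}\le C^{|S|}n^{-a/8}$.

**Case $r>\lambda$.** Put $M=a\lambda$. Clip the partition of Lemma 12 to $[\tau,\tau']$, so that $R=\prod_{t=1}^MR_t$ over $M$-short intervals.

A *history* is a sequence $Y_M,\dots,Y_1$ built backward by the rules
$$U_M=U,\qquad Y_t\subseteq S\setminus S[U_t],\qquad U_{t-1}=N_S[U_t\cup V(Y_t)].$$
For $S'\subseteq S$, apply (2) to $R_M(S'),\dots,R_1(S')$ in turn:
$$R(S')=\sum_{\text{histories with all }Y_t\subseteq S'}\Pi,\qquad\Pi=\prod_t\nabla_{Y_t}R_t(S'[U_t]).$$
If an edge of $S$ lies outside $S[U_0]$, toggling it cancels that history in the alternating sum over $S'$. So only histories with $V(S)\subseteq U_0$ contribute to $\widehat R(S)$.

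Call a component of $Y_t$ *detached* if it avoids $U_t$, and call its least vertex its representative. Let $J$ be the total number of detached components, and let $y=\sum_t|Y_t|$.

*Counting histories.* The sets $Y_t$ are disjoint, and no edge of $Y_{t'}$ with $t'<t$ touches $U_t\cup V(Y_t)$. So $Y_t$ is the union of those components of $(\bigcup_uY_u)\setminus S[U_t]$ that meet $U_t$ or contain a representative of time $t$. A history is therefore determined by $\bigcup_uY_u$, its representatives and their times. At most $8^{|S|}M^J$ histories have a given $J$.

*Geometry.* Each vertex of $U_{t-1}$ is within distance $|Y_t|+1$ of $U_t$ or a representative. So each vertex of $U_0$ is within distance $y+M$ of $U$ or a representative. Since $\gamma_{3M}(S,U)>a$, every contributing history has $J>a$ or $y>M$.

*Histories with $J>a$.* Lemmas 9 and 11 give $\|\mathsf E_U[\psi\Pi]\|_2\le C^{|S|}(k/\sqrt n)^J\|\psi\|_2$. Since $Mk/\sqrt n\le n^{-1/4}$, these histories contribute at most $C^{|S|}n^{-a/4}$ to $w_U(S)$, including the sum over $S'$.

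*Histories with $J\le a$ and $y>M$.* Use the first part of Lemma 9, Lemma 13 and (4). These histories contribute at most $C^{|S|}M^aM^{-cM}$. This is at most $C^{|S|}n^{-ca}$, because $M\ln M\ge\frac a2\ln n$ for large $n$. ∎

Call $S$ **$a$-tame over $U$** if $|S|\le a\ln n$ and $\gamma_{3ar_*}(S,U)\le a$. Put $\Lambda=e^{8d\varepsilon}$.

**Lemma 15.** *There is a constant $L$ such that, if $[\tau,\tau']$ is $L$-short, then for every graph $K$ on the abstract vertices and every $U$,*
$$\sum_{S\subseteq K}\Lambda^{|S|}w_U(S)\le2^{|U|+1}.$$
*For $a\ge24$ and $n$ large in terms of $a$, the sets that are not $a$-tame over $U$ contribute at most $2^{|U|+2}n^{-ca}$.*

*Proof.* Suppose $S$ has $m$ edges and $j$ components avoiding $U$. Lemma 13 and (4) give $w_U(S)\le(CL^{-c})^m$. Lemma 11 gives $w_U(S)\le C^mk^{-3j}$, since $k\le n^{1/8}$. Taking a geometric mean,
$$w_U(S)\le(CL^{-c})^mk^{-j}.$$
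If $\gamma_{3ar_*}(S,U)>a$, take instead the geometric mean of these two bounds and Lemma 14. This gives the same estimate with an extra factor $n^{-ca}$.

There are at most $2^{|U|}k^j4^{dm}$ such sets $S$. To specify one, choose $V(S)\cap U$ and one vertex of each other component. Then explore from these vertices, listing the chosen edges at each of at most $2m$ vertices.

So for a large constant $L$, the sets with $m$ edges contribute at most $2^{|U|-m}$. Those among them with $\gamma_{3ar_*}(S,U)>a$ contribute at most $2^{|U|-m}n^{-ca}$. Sum over $m$, using the first bound for $m>a\ln n$. ∎

### 6.4 Connecting the epochs

Fix the partition $0=\tau_0\le\dots\le\tau_L=\zeta$ from Lemma 12, with $L$ from Lemma 15. Put
$$\overline W_t=\mathsf E_\varnothing W_{\tau_t}(K_+)+\mathsf E_\varnothing W_{\tau_t}(K_-).$$
Any two labelings of $U$ are related by a permutation of $[n]$ that moves at most $2|U|$ points. This permutation changes at most $4d|U|$ edges of a placed graph. By (W2),
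$$\mathsf E_{V(S)}W_{\tau_t}(K_\pm)\le\Lambda^{|S|}\,\overline W_t.\tag{5}$$

With $R_t=W_{\tau_t}/W_{\tau_{t-1}}$, identity (2) gives
$$\mathsf E_\varnothing W_{\tau_t}(K_\pm)=\sum_{S\subseteq K_\pm}\mathsf E_\varnothing\big[\widehat R_t(S)\,\mathsf E_{V(S)}W_{\tau_{t-1}}(K_\pm)\big].$$
The two norms agree on functions of $T$ alone. So (5) and Lemma 15 yield $\|\overline W_t\|_2\le4\|\overline W_{t-1}\|_2$, and hence $\|\overline W_t\|_2\le C$ for all $t\le L$.

Now let $b$ be a uniform sign and $G$ a random placement of $K_b$. For a graph $H$ on $[n]$ that embeds in $K_+$ or $K_-$, define
$$D_t(H)=\mathbb E_{b,G}\big[\,b\,W_{\tau_t}(G)\mid H\subseteq G\,\big].$$
For abstract $H$, write $D_t(H)$ for $D_t(\sigma H)$, and let $\alpha_t(H)=\|D_t(H)\|_*$. This number depends only on the isomorphism type of $H$. Since $D_L(\varnothing)$ is half the difference of the two densities at time $\zeta$,
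$$\Delta\le\alpha_L(\varnothing)+e^{\varepsilon dk}\,n2^{-c\sqrt n}.\tag{6}$$

Conditioning on $H\subseteq G$ amounts to choosing an embedding of $H$ uniformly among all embeddings into $K_+$ or $K_-$, and labeling the remaining vertices at random. So (5) gives $|D_t(H)|\le\Lambda^{|H|}\overline W_t$. By Cauchy–Schwarz in $T$, this also gives $\|D_t(H)\|_2^2\le\Lambda^{|H|}\|\overline W_t\|_2\,\alpha_t(H)$. Together,
$$\|D_t(H)\|_2\le C\Lambda^{|H|}\min\{1,\alpha_t(H)^{1/2}\}.\tag{7}$$

Next, write $W_{\tau_t}(G)=W_{\tau_{t-1}}(G)\sum_{S\subseteq G}\widehat R_t(S)$, and condition each term on $H\cup S\subseteq G$. For $H$ on $[n]$, this gives the exact identity
$$D_t(H)=\mathbb E_{b,G}\Big[\sum_{S\subseteq G}\widehat R_t(S)\,D_{t-1}(H\cup S)\ \Big|\ H\subseteq G\Big].$$
For abstract $H$, the right side is an average, over embeddings $H\subseteq K_b$, of
$$\sum_{S\subseteq K_b}\mathsf E_{V(H)}\big[\widehat R_t(S)D_{t-1}(H\cup S)\big].$$
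The variable $D_{t-1}(H\cup S)$ is known at $\tau_{t-1}$. So (7) and Lemma 15 give, for every integer $a'\ge24$ and large $n$,
$$\alpha_t(H)\le C^{|H|+1}\Big(n^{-ca'}+\max_S\alpha_{t-1}(H\cup S)^{1/2}\Big).\tag{8}$$
The maximum is over embeddings of $H$ and sets $S$ that are $a'$-tame over $V(H)$.

**Claim.** *For each $t\le L$ and integer $a\ge1$, there is an integer $C_{t,a}$ with the following property. If $n\ge C_{t,a}$ and the $C_{t,a}r_*$-profiles of $K_\pm$ agree, then $\alpha_t(H)\le n^{-a}$ for every $H$ that is $a$-tame over $\varnothing$.*

For $t=0$, $D_0(H)$ is the difference of the two embedding counts divided by their sum. By Lemma 5(a), it vanishes if the $6a^2r_*$-profiles agree.

For the induction step, the prefactor in (8) is at most $n^{Ca}$. If $S$ is $a'$-tame over $V(H)$, then $H\cup S$ is $(a+a')$-tame over $\varnothing$, because edge counts, numbers of centers and radii all add. Apply the induction hypothesis with $a+a'$. The right side of (8) becomes at most $n^{Ca}(n^{-ca'}+n^{-a'/2})$. This is below $n^{-a}$ when $a'$ is a large enough multiple of $a$, which proves the claim.

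Apply the claim with $t=L$, $H=\varnothing$ and exponent $a+1$, and substitute in (6). Since $k\le n^{1/8}$, the last term of (6) is smaller than every inverse power of $n$. This proves Theorem 4(b). ∎

## 7. Approximate privacy

The lower bounds used privacy only between graphs in $\mathcal G_d$, and they hold for every constant $\varepsilon$. So the next lemma extends the lower bounds of Theorems 1–3 to $\delta\le n^{-C}$.

**Lemma 16.** *Every $r$-round $(\varepsilon,\delta)$-LEDP protocol can be changed into an $r$-round protocol that is $\varepsilon'$-LEDP on $\mathcal G_d$, where $\varepsilon'=\varepsilon'(d,\varepsilon)$. On each input in $\mathcal G_d$, the law of the transcript changes by at most $n^C\delta$ in total variation.*

*Proof.* Put $\kappa=2e^{6d\varepsilon}$. Suppose $G,G'\in\mathcal G_d$ differ in at most $6d$ edges. Apply group privacy to the event that $P_{G'}(T_{\le s})/P_G(T_{\le s})$ ever exceeds $\kappa$, decomposed by the first such $s$. Do the same for the event that it ever falls below $1/\kappa$. Both events have $P_G$-probability at most $C\delta$. By a union bound:

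$(*)$ Except with $P_G$-probability $n^C\delta$, these ratios lie in $[1/\kappa,\kappa]$ for all $s$ and all such $G'$.

Call a message *bad* if, given the earlier posts, its probabilities under two lists of size at most $d$ differ by a factor above $\kappa^4$. Any such list can be given to its sender by at most $3d$ edge changes within $\mathcal G_d$. So by $(*)$, a bad message occurs with probability at most $n^C\delta$.

Let each party condition its message on not being bad. If that event has probability zero, it does so for all lists, and the party sends a fixed symbol. Every message now has likelihood ratios at most $\kappa^8$. The new protocol is $(\varepsilon,n^C\delta)$-LEDP on $\mathcal G_d$, so it also satisfies $(*)$ with a larger $C$.

Finally, halt after any round at whose end $P_{B+e}(T_{\le s})/P_B(T_{\le s})\notin[\kappa^{-2},\kappa^2]$ for some $B+e\in\mathcal G_d$. This ratio depends only on the lists at the two endpoints of $e$. So it equals the corresponding ratio for two graphs within $6d$ edge changes of the input $G$. By $(*)$, halting has probability at most $n^C\delta$.

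One round changes the ratio by a factor of at most $\kappa^{16}$. The resulting protocol is therefore $\varepsilon'$-LEDP on $\mathcal G_d$ with $\varepsilon'=18\ln\kappa$. ∎
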